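\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vr}{\mathrm{VR}}
\newcommand{\per}{\mathrm{B}_*}
\newcommand{\met}{\mathrm{Met}}
\newcommand{\pmet}{\mathrm{PMet}}
\newcommand{\htop}{\mathrm{hTop}_*}

\begin{document}

\title{Vietoris-Rips Filtrations, Injective Metric Spaces,\\ and a Max-Plus Barycenter}
\author{Claude}
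\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lim, M\'emoli and Okutan proved that the Vietoris-Rips filtration of a metric space is naturally isomorphic, up to homotopy and a factor of $2$ in the scale, to the filtration by its neighborhoods in an injective metric space. Their proof rests on a functorial nerve lemma. We give a direct proof in which the homotopy equivalence is a closed formula: a max-plus analogue of the barycenter, shifted by a constant. One inequality for this formula and three linear homotopies show that it is an equivalence. The argument applies to all metric spaces, and it uses no nerve lemma, no subdivision and no induction.
\end{abstract}

\section{Introduction}

The Vietoris-Rips complex $\vr_r(X)$ of a metric space $X$ is assembled from the finite subsets of $X$ of diameter less than $r$. It goes back to Vietoris \cite{vietoris}, and Hausmann \cite{hausmann} showed that for small $r$ it has the homotopy type of $X$ when $X$ is a closed Riemannian manifold. A second way of looking at $X$ at scale $r$ appears in Gromov's definition of the filling radius \cite{gromov}: one places $X$ in the space $L^\infty(X)$ of bounded functions and takes its open $r$-neighborhood $B_r(X,L^\infty(X))$.

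The two constructions carry the same information. For finite $X$, this was used by Chazal, Cohen-Steiner, Guibas, M\'emoli and Oudot \cite{ccgmo} to prove the stability of Vietoris-Rips persistence. At a single scale, and for any injective ambient space, the homotopy equivalence appears in \cite[Proposition A.7]{mow}. The full statement, natural in both the space and the scale, is due to Lim, M\'emoli and Okutan \cite[Theorem 4.1]{lmo}.

\begin{restatable}[Isomorphism Theorem]{theorem}{isotheorem}\label{thm:isom}
For every metric homotopy pairing $\eta:\met\to\pmet$, the functors $\per\circ\eta$ and $\vr_{2*}$ from $\met$ to $\htop$ are naturally isomorphic.
\end{restatable}

Here $\pmet$ is a category of pairs $X\subseteq E$ of metric spaces, $\per$ sends a pair to the filtration $(B_r(X,E))_{r>0}$, and the basic example of $\eta$ is $X\mapsto(X,L^\infty(X))$. Sections \ref{sec:background} and \ref{sec:pairs} contain the definitions.

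The proof in \cite{lmo} identifies $\vr_{2r}(X)$ with the nerve of a cover by balls, shows that the cover is good using a bicombing of Lang \cite{lang}, and applies a functorial nerve lemma \cite[Theorem 4.2]{lmo}; see also Virk \cite{virk}. Most of the work lies in that lemma. Its proof introduces a third space, glued from products of simplices with intersections of balls, and relies on the homotopy invariance of such gluings \cite[Section 4.G]{hatcher}. The recent paper of M\'emoli and Wang \cite{mw} also takes the route through nerves.

The closest precedent for our argument is the nerve theorem for finitely many closed convex subsets of $\R^d$, as proved by Bauer, Kerber, Roll and Rolle \cite[Section 3]{bkrr}. They construct maps in both directions. The map out of the nerve, also used in \cite{bcehm}, is obtained by choosing a point in every nonempty intersection and interpolating over the barycentric subdivision, and one of the two homotopies comes from a carrier argument. Centers placed on a barycentric subdivision also underlie Komendarczyk's reconstruction theorems for Vietoris-Rips complexes \cite{kom}.

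\paragraph{Contributions.}
We replace these constructions by a formula. Let $X\subseteq L^\infty(S)$, and view a point of $\vr_{2r}(X)$ as a finitely supported probability vector $\mu$ on $X$. The barycenter $\sum_x\mu(x)\,x$ need not lie within distance $r$ of $X$. We use instead
\begin{equation}\label{eq:q}
q(\mu):=\log\Big(\max_{x\in X}\,\mu(x)\,e^{x}\Big)-\frac12\log\Big(\max_{x,y\in X}\,\mu(x)\,\mu(y)\,e^{\|x-y\|_\infty}\Big).
\end{equation}
The first term is a function on $S$, computed pointwise, and the second is a constant. We show that $q(\mu)$ lies within $\frac12\diam(\supp\mu)$ of \emph{some} point of the support of $\mu$ (Lemma \ref{lem:key}). This inequality is enough to make $q$ a homotopy inverse of the usual partition of unity map, through three explicit linear homotopies (Proposition \ref{prop:equiv}).

We quote only three textbook facts: the basic properties of the weak topology of a simplicial complex, the existence of partitions of unity on metric spaces, and the uniqueness of adjoint functors. Since \eqref{eq:q} does not mention $r$, the resulting equivalences also commute exactly with the inclusions of the two filtrations (Corollary \ref{cor:strict}).

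Several ingredients are borrowed. The categorical setting and Lemma \ref{lem:adjoint} come from \cite{lmo}. The partition of unity map and its naturality up to homotopy are classical; see \cite{bkrr} for their history. So is the device of cutting down a system of weights and renormalizing it. The first term of \eqref{eq:q} is a max-plus linear combination, as in tropical convexity \cite{ds}, and the pointwise estimate in Lemma \ref{lem:key} is the familiar proof that $L^\infty(S)$ is hyperconvex in the sense of \cite{ap}. What we have not found elsewhere is the map \eqref{eq:q} and the proof of Theorem \ref{thm:isom} based on it.

\paragraph{Organization.}
Section \ref{sec:background} fixes conventions on Vietoris-Rips complexes and injective spaces. Section \ref{sec:pairs} recalls the category of metric pairs and reduces Theorem \ref{thm:isom} to the Kuratowski embedding. Section \ref{sec:isom} contains the new argument and the proof of the theorem. Section \ref{sec:strict} records a consequence of the formula.

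\section{Background}\label{sec:background}

Metric spaces are not assumed to be compact, separable or bounded. We write $d$ for any metric and $\|\cdot\|$ for the supremum norm. For a point or a subset $A$ of a metric space $E$, we write $B_r(A,E)$ for the union of the open $r$-balls of $E$ centered in $A$.

\subsection{Vietoris-Rips complexes and persistence families}

\begin{definition}[Vietoris-Rips complex]
For $0<r\leq\infty$, the complex $\vr_r(X)$ has one simplex for each nonempty finite $\sigma\subseteq X$ with $\diam(\sigma)<r$. We identify it with its realization: the set of functions $\mu:X\to[0,1]$ with $\sum_x\mu(x)=1$ whose support $\supp\mu:=\{x:\mu(x)>0\}$ is such a set $\sigma$.
\end{definition}

Realizations carry the weak topology, about which we use the following \cite[Section 3.1]{spanier}. A map defined on a complex $K$, or on $K\times[0,1]$, is continuous if it is continuous on each closed simplex $\sigma$, or on each $\sigma\times[0,1]$, respectively. Every compact subset of $K$ lies in a finite subcomplex. A map into a finite subcomplex is continuous if its barycentric coordinates are.

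\begin{lemma}[Linear homotopies]\label{lem:linear}
Let $Z$ be a metric space or a simplicial complex, and let $f,g:Z\to\vr_r(X)$ be continuous. If $\supp f(z)\cup\supp g(z)$ has diameter less than $r$ for every $z\in Z$, then $f\simeq g$.
\end{lemma}
\begin{proof}
By hypothesis, $H(z,t):=(1-t)f(z)+t\,g(z)$ lies in $\vr_r(X)$. If $C\subseteq Z$ is compact, then $f(C)$ and $g(C)$ involve only finitely many vertices, so $H$ is continuous on $C\times[0,1]$. To conclude that $H$ is continuous, let $C$ range over the convergent sequences with their limits if $Z$ is metric, and over the closed simplices if $Z$ is a complex.
\end{proof}

\begin{definition}[Persistence families]
A \emph{persistence family} is a functor $r\mapsto U_r$ from the ordered set $(0,\infty)$ to topological spaces. These are the objects of $\htop$. A morphism $U_*\to V_*$ consists of homotopy classes of maps $U_r\to V_r$ that commute, up to homotopy, with the structure maps.
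\end{definition}

A morphism whose components are homotopy equivalences is an isomorphism, since the inverse classes again commute with the structure maps.

Let $\met$ be the category of metric spaces and $1$-Lipschitz maps. A $1$-Lipschitz map $f:X\to Y$ induces simplicial maps $f_\sharp:\vr_r(X)\to\vr_s(Y)$ for $r\leq s$, with $\supp f_\sharp\mu=f(\supp\mu)$. Thus $X\mapsto(\vr_{2r}(X))_{r>0}$ is a functor $\vr_{2*}:\met\to\htop$.

\subsection{Injective metric spaces}

\begin{definition}[Injective metric space]
A metric space $E$ is \emph{injective} if every $1$-Lipschitz map into $E$ from a subspace $A$ of a metric space $Z$ has a $1$-Lipschitz extension to $Z$.
\end{definition}

The space $L^\infty(S)$ of bounded real functions on a set $S$ is injective, by McShane's formula \cite{mcshane}. Indeed, given $f:A\to L^\infty(S)$ with $A\neq\emptyset$, take the pointwise infimum $\tilde f(z):=\inf_{a\in A}\big(f(a)+d(z,a)\big)$. It lies between $f(a)-d(z,a)$ and $f(a)+d(z,a)$ for every $a\in A$, so it is bounded and $\tilde f$ extends $f$. Each coordinate of $\tilde f$ is an infimum of $1$-Lipschitz functions, so $\tilde f$ is $1$-Lipschitz. If $A=\emptyset$, take a constant map.

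We regard every metric space $X$ as a subspace of $L^\infty(X)$ through the \emph{Kuratowski embedding} $x\mapsto d(x,\cdot)$. When $X$ is unbounded, we fix $x_0\in X$ and use $x\mapsto d(x,\cdot)-d(x_0,\cdot)$. If $E$ is injective, extending $\id_E$ gives a $1$-Lipschitz retraction $L^\infty(E)\to E$.

\section{Metric pairs and their neighborhoods}\label{sec:pairs}

The material of this section is from \cite[Section 3]{lmo}. We include the one proof that we need.

\begin{definition}[Metric pairs]
The objects of $\pmet$ are the pairs $(X,E)$ in which $X$ is a subspace of the metric space $E$. A map of pairs $(X,E)\to(Y,F)$ is a $1$-Lipschitz map $E\to F$ that takes $X$ into $Y$. Two such maps are \emph{equivalent} if they are joined by a homotopy through $1$-Lipschitz maps that is stationary on $X$. The morphisms of $\pmet$ are the equivalence classes.
\end{definition}

A map of pairs takes $B_r(X,E)$ into $B_r(Y,F)$, and equivalent maps restrict to homotopic ones. Hence $(X,E)\mapsto(B_r(X,E))_{r>0}$ is a functor $\per:\pmet\to\htop$.

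\begin{definition}[Metric homotopy pairing]
A \emph{metric homotopy pairing} is a right adjoint $\eta:\met\to\pmet$ of the forgetful functor $(X,E)\mapsto X$.
\end{definition}

\begin{lemma}\label{lem:adjoint}
There is a functor $\kappa:\met\to\pmet$ with $\kappa(Y)=(Y,L^\infty(Y))$ which sends each $1$-Lipschitz map to the class of its $1$-Lipschitz extensions. It is a metric homotopy pairing, and every other one is naturally isomorphic to it.
\end{lemma}
\begin{proof}
Let $(X,E)$ be a pair. A $1$-Lipschitz map $X\to Y$ extends to a map of pairs $(X,E)\to(Y,L^\infty(Y))$, because $L^\infty(Y)$ is injective. Two extensions $f,g$ are equivalent through $(1-t)f+t\,g$. Restriction is therefore a bijection
$$\mathrm{Hom}_{\pmet}\big((X,E),(Y,L^\infty(Y))\big)\longrightarrow\mathrm{Hom}_{\met}(X,Y).$$
This universal property makes $\kappa$ a functor, right adjoint to the forgetful functor. Any two right adjoints of a functor are naturally isomorphic \cite[Section IV.1]{maclane}.
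\end{proof}

\begin{Remark}
The introduction of \cite{lmo} restricts $X$ to be compact and $E$ to be injective, whereas its Section 3 imposes neither condition. Since $L^\infty(X)$ is injective, our proofs apply unchanged under either convention.
\end{Remark}

\section{Isomorphism}\label{sec:isom}

We now prove the theorem, which we restate.

\isotheorem*

We first define a natural map from neighborhoods to complexes, for all metric pairs. We then invert it, by means of \eqref{eq:q}, when the ambient space is injective.

\subsection{From neighborhoods to complexes}

\begin{proposition}\label{prop:natural}
For every metric pair $(X,E)$ and every $r>0$ there is a continuous map $p_r:B_r(X,E)\to\vr_{2r}(X)$ such that
\begin{equation}\label{eq:p}
\supp p_r(z)\subseteq B_r(z,E)\qquad\text{for all }z\in B_r(X,E).
\end{equation}
Any choice of such maps defines morphisms $\per(X,E)\to\vr_{2*}(X)$ in $\htop$ that are natural in $(X,E)$.
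\end{proposition}
\begin{proof}
Every open cover of a metric space has a locally finite subordinate partition of unity \cite[Theorems 41.4 and 41.7]{munkres}. Let $(\psi_x)_{x\in X}$ be one for the cover of $B_r(X,E)$ by the balls $B_r(x,E)$, and put $p_r(z)(x):=\psi_x(z)$. Then \eqref{eq:p} holds, so $\supp p_r(z)$ is a finite set of diameter less than $2r$. Locally $p_r$ takes values in a finite subcomplex, so it is continuous.

Let $f:(X,E)\to(Y,F)$ be a map of pairs, let $r\leq s$, and let $p'_s$ be the map chosen for $(Y,F)$. For $z\in B_r(X,E)$, both $f_\sharp p_r(z)$ and $p'_s(f(z))$ are supported in the ball $B_s(f(z),F)$. By Lemma \ref{lem:linear},
$$f_\sharp\circ p_r\simeq p'_s\circ f:B_r(X,E)\longrightarrow\vr_{2s}(Y).$$
The case $f=\id$ says that $(p_r)_{r>0}$ is a morphism in $\htop$. The case $r=s$ is naturality.
\end{proof}

\subsection{From complexes to neighborhoods}

Formula \eqref{eq:q} has the following meaning. Put a ball of radius $\tau-\log\mu(x)$ around each $x\in\supp\mu$, so that heavier vertices get smaller balls. Take the least $\tau$ for which these balls meet pairwise. Then $q(\mu)$ is the lowest function common to all of them.

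\begin{lemma}[The max-plus barycenter]\label{lem:key}
Let $X\subseteq L^\infty(S)$. Formula \eqref{eq:q} defines a continuous map $q:\vr_\infty(X)\to L^\infty(S)$, and for every $\mu$ there is $x\in\supp\mu$ with
$$\|q(\mu)-x\|\leq\tfrac12\diam(\supp\mu).$$
\end{lemma}
\begin{proof}
Fix a closed simplex with vertices $x_1,\dots,x_n$, and let $C:=\max_i\|x_i\|$. On this simplex, $\mu\mapsto\max_i\mu(x_i)e^{x_i}$ is a Lipschitz map into $L^\infty(S)$. Its values are functions bounded below by $e^{-C}/n$, and $\log$ is Lipschitz on $[e^{-C}/n,\infty)$. So the first term of \eqref{eq:q} is continuous on the simplex. So is the second term,
$$\tau(\mu):=\tfrac12\log\max_{i,j}\,\mu(x_i)\,\mu(x_j)\,e^{\|x_i-x_j\|},$$
since the maximum is continuous and positive. Hence $q$ is continuous.

Now fix $\mu$, and put $\rho_x:=\tau(\mu)-\log\mu(x)$ for $x\in\supp\mu$. The definitions of $q$ and $\tau$ become
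$$q(\mu)=\max_{y\in\supp\mu}(y-\rho_y)\qquad\text{and}\qquad\max_{x,y\in\supp\mu}\big(\|x-y\|-\rho_x-\rho_y\big)=0.$$
For $x,y\in\supp\mu$ we therefore have, pointwise on $S$,
$$y-\rho_y\leq x+\|x-y\|-\rho_y\leq x+\rho_x.$$
Thus $x-\rho_x\leq q(\mu)\leq x+\rho_x$, that is, $\|q(\mu)-x\|\leq\rho_x$ for every $x\in\supp\mu$. Finally, $\rho_x+\rho_y=\|x-y\|$ for some $x,y\in\supp\mu$, possibly equal. The smaller of these two radii is at most $\frac12\diam(\supp\mu)$.
\end{proof}

\begin{proposition}\label{prop:equiv}
Let $(X,E)$ be a metric pair with $E$ injective. Then $p_r:B_r(X,E)\to\vr_{2r}(X)$ is a homotopy equivalence for every $r>0$.
\end{proposition}
\begin{proof}
Regard $E$ as a subspace of some $L=L^\infty(S)$, and let $\pi:L\to E$ be a $1$-Lipschitz retraction. (When $E=L^\infty(X)$, take $L=E$ and $\pi=\id$.) Note that $\pi$ takes $B_r(x,L)$ into $B_r(x,E)$ for each $x\in X$. By Lemma \ref{lem:key}, for every $\mu\in\vr_{2r}(X)$,
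\begin{equation}\label{eq:near}
q(\mu)\in B_r(x,L)\qquad\text{for some }x\in\supp\mu.
\end{equation}
So $\pi\circ q$ restricts to a continuous map $q_r:\vr_{2r}(X)\to B_r(X,E)$. We show that $q_r$ is a homotopy inverse of $p_r$.

\medskip\noindent\emph{Proof that $q_r\circ p_r\simeq\id$.}
Let $z\in B_r(X,E)$. By \eqref{eq:near}, $q(p_r(z))\in B_r(x,L)$ for some $x\in\supp p_r(z)$. By \eqref{eq:p}, $z$ lies in the same ball, which is convex. Hence
$$(z,t)\longmapsto\pi\big((1-t)\,z+t\,q(p_r(z))\big)$$
stays in $B_r(X,E)$, and it is a homotopy from $\id$ to $q_r\circ p_r$.

\medskip\noindent\emph{Proof that $p_r\circ q_r\simeq\id$.}
Given $\mu\in\vr_{2r}(X)$, we discard the vertices that are far from $q_r(\mu)$. Put
$$w_\mu(x):=\mu(x)\,\max\big\{0,\;r-d(x,q_r(\mu))\big\},\qquad\nu(\mu):=\frac{w_\mu}{\sum_{x\in X}w_\mu(x)}.$$
The denominator is positive by \eqref{eq:near}. So $\nu$ maps each closed simplex continuously into itself, and
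$$\supp\nu(\mu)=\supp\mu\,\cap\,B_r(q_r(\mu),E).$$
Since $\supp\nu(\mu)\subseteq\supp\mu$, Lemma \ref{lem:linear} gives $\id\simeq\nu$. By \eqref{eq:p}, $p_r(q_r(\mu))$ is supported in the ball $B_r(q_r(\mu),E)$, as is $\nu(\mu)$. So Lemma \ref{lem:linear} also gives $\nu\simeq p_r\circ q_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isom}]
By Lemma \ref{lem:adjoint}, $\per\circ\eta$ is naturally isomorphic to $\per\circ\kappa$. By Proposition \ref{prop:natural}, the maps $p_r$ for the pairs $\kappa(X)=(X,L^\infty(X))$ form a natural transformation $\per\circ\kappa\to\vr_{2*}$. By Proposition \ref{prop:equiv}, each of its components is an isomorphism in $\htop$.
\end{proof}

\section{Application: strictly commuting equivalences}\label{sec:strict}

Theorem \ref{thm:isom} compares the two filtrations through squares that commute up to homotopy. For finite unions of Euclidean balls, Bauer, Kerber, Roll and Rolle \cite{bkrr} obtain equivalences that commute exactly with the inclusions. Formula \eqref{eq:q} does the same for every Vietoris-Rips filtration.

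\begin{corollary}\label{cor:strict}
Let $X$ be a subspace of an injective metric space $E$. There is a single continuous map $\vr_\infty(X)\to E$ that fixes every vertex and restricts, for every $r>0$, to a homotopy equivalence $\vr_{2r}(X)\to B_r(X,E)$. If $X$ is bounded and $E=L^\infty(X)$, the map can be chosen to commute with all isometries of $X$.
\end{corollary}
\begin{proof}
Take $\pi\circ q$ from the proof of Proposition \ref{prop:equiv}, which does not depend on $r$. It fixes the vertices by Lemma \ref{lem:key}. In the last case take $\pi=\id$. An isometry $g$ of $X$ acts on $L^\infty(X)$ by $f\mapsto f\circ g^{-1}$. This action extends $g$, preserves the norm, and commutes with the pointwise operations in \eqref{eq:q}. Hence $q(g_\sharp\mu)=q(\mu)\circ g^{-1}$.
\end{proof}

\end{document}
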